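\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bone}{\mathbf{1}}

\begin{document}

\title[Knudsen gas in a flat tire: a short proof]{A short proof of the diffusion limit\\ for Knudsen gas in a flat tire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light ray undergoes Lambertian reflections in a thin, nearly circular planar tube of variable width. Burdzy and Gauthier showed that its angular position, suitably accelerated, converges to a diffusion as the tube shrinks. We give a short proof, which rests on a second order Taylor expansion along a single flight and requires one derivative less of the boundary.
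\end{abstract}

\maketitle

\section{Introduction}

This note contains a short proof of the invariance principle of Burdzy and Gauthier \cite{BG} for a randomly reflected light ray or, equivalently, for a molecule of a Knudsen gas.

Informally, their theorem says the following. Take a planar tube that runs along the unit circle and has width about $\eps h(\alpha)$ at polar angle $\alpha$. A ray crosses the tube at unit speed and leaves the wall, after each hit, in a random direction chosen according to the cosine law. If time is accelerated by the factor $\pi/(\eps\log(1/\eps))$, then the polar angle of the ray converges, as $\eps\to0$, to the solution of
\begin{equation}\label{sde}
dX_t=h'(X_t)\,dt+\sqrt{h(X_t)}\,dW_t,
\end{equation}
where $W$ is a standard Brownian motion.

Let us place this result among earlier ones. Babovsky \cite{Bab} found the diffusion limit for a Knudsen gas in a thin cylinder. B\"orgers, Greengard and Thomann \cite{BGT} showed that between parallel planes the time scale acquires a logarithmic factor. Billiards with the cosine law were constructed for general domains in \cite{CPSV09}, and an invariance principle for a fixed random tube was proved in \cite{CPSV10}. Planar tubes of variable width were studied in \cite{MVW}, under the assumption that the reflection angle stays away from $\pm\pi/2$.

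For the cosine law, the nearly tangential flights are the source of the difficulty. A flight of length of order $\sqrt\eps$ occurs with probability of order $\eps$, while the mean angular displacement in one flight is only of order $\eps^2\log(1/\eps)$. So long flights in opposite directions must be shown to cancel. The proof in \cite{BG}, the only one we know of, treats separately the flights from the inner wall to the outer wall, from the outer wall to the inner wall, and from the outer wall to itself. In each case a wall is replaced by an osculating circle and the resulting error is estimated. Further estimates then relate the number of reflections to the elapsed time.

Our argument is shorter for three reasons. First, one pair of inequalities, \eqref{inside} below, describes all three kinds of flights. Second, we never solve for the endpoint of a long flight. The cancellation is obtained by asking, for each fixed $t$, which flights last longer than $t$. Third, our martingales are compensated with the actual flight times, so no law of large numbers for these times is needed.

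Several ingredients are borrowed. From \cite{BG} we take the idea of shifting the reflection angle by the relative tilt of the walls and extracting the drift with the addition formula for the cosine (see the proof of Lemma~5.6 there). We also end with the same general convergence criterion from \cite{EK}. Compensation by holding times is a known device in the theory of semi-Markov processes; see \cite{Svi,KL}. No result of \cite{BG} is used.

\subsection{Organization of the paper}
Section \ref{model} describes the model and states the theorem. Section \ref{proofs} contains three lemmas on a single flight, followed by the proof of the theorem.

\section{Reflections in a thin tube: model and results}\label{model}

We identify $\R^2$ with $\mathbb C$. For $0<\eps<1/2$, let $f_\eps$ and $g_\eps$ be $2\pi$-periodic $C^2$ functions on $\R$ with the following properties. All limits are taken as $\eps\to0$.
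\begin{enumerate}
\item[$\mathbf{H1}$:] $\eps\le f_\eps\le2\eps$ and $0\le g_\eps\le\eps$.
\item[$\mathbf{H2}$:] There are functions $f,g$ such that $f_\eps/\eps\to f$ and $g_\eps/\eps\to g$ uniformly.
\item[$\mathbf{H3}$:] $f'_\eps/\eps\to f'$ and $g'_\eps/\eps\to g'$ uniformly.
\item[$\mathbf{H4}$:] $\|f''_\eps\|_\infty+\|g''_\eps\|_\infty=O(\eps)$.
\end{enumerate}
Put $h_\eps=f_\eps+g_\eps$ and $h=f+g$. Then $1\le h\le 3$, and both $h'$ and $\sqrt h$ are Lipschitz. Hence \eqref{sde} has a unique solution and its martingale problem is well posed.

The tube is the open set
\[
\calD_\eps=\left\{re^{i\alpha}:\ 1-f_\eps(\alpha)<r<1+g_\eps(\alpha)\right\}.
\]
The ray moves in $\calD_\eps$ along straight lines at speed $1$. Whenever it meets $\partial\calD_\eps$, it leaves at an angle $\Theta$ to the inner normal, where $\Theta$ is independent of the past and has density $\frac12\cos\theta$ on $(-\pi/2,\pi/2)$. We write $Q^\eps(t)$ for its position and $\beta^\eps(t)$ for a continuous determination of $\arg Q^\eps(t)$ with $|\beta^\eps(0)|\le2\pi$. The initial position and direction are arbitrary, and may be random.

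\begin{theorem}[Burdzy and Gauthier]\label{main}
Assume $\mathbf{H1}$--$\mathbf{H4}$ and suppose that $\beta^\eps(0)$ converges in law to $X_0$. Then, as $\eps\to0$, the processes
\[
\left\{\beta^\eps\left(\frac{\pi t}{\eps\log(1/\eps)}\right),\ t\ge0\right\}
\]
converge in law, in the Skorokhod topology, to the solution of \eqref{sde} started from $X_0$.
\end{theorem}

\begin{remark}
(i) In \cite[Theorem 4.2]{BG} it is assumed, in addition, that $f''_\eps/\eps$ and $g''_\eps/\eps$ converge uniformly and that $f_\eps$ and $g_\eps$ are $C^3$ with uniformly bounded third derivatives. We will not need these assumptions.

(ii) The choice $f_\eps\equiv\eps$, $g_\eps\equiv0$ gives \cite[Theorem 2.1]{BG}, the convergence to Brownian motion in a true annulus.
\end{remark}

\section{Reflections in a thin tube: proofs}\label{proofs}

From now on $\eps$ is small and $L=\log(1/\eps)$. Every $O(\cdot)$ and $o(\cdot)$ refers to $\eps\to0$ and is uniform in all other variables. By $\mathbf{H1}$, the tube lies in the annulus $1-2\eps\le|q|\le1+\eps$, whose longest line segment has length $2\sqrt{6\eps-3\eps^2}$. Therefore
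\begin{equation}\label{crude}
\text{every flight lasts at most }5\sqrt\eps,\quad\text{and $\beta^\eps$ is $2$-Lipschitz.}
\end{equation}

Fix a point $z\in\partial\calD_\eps$ with polar angle $\alpha$, and let
\[
\gamma=h'_\eps(\alpha)=O(\eps).
\]
Set $\sigma=1$ if $z$ is on the inner wall and $\sigma=-1$ if it is on the outer wall. Let $\bn$ be the unit normal at $z$ pointing into the tube, and let $\bt=\sigma i\bn$ be the counterclockwise unit tangent. For all $\theta\in\R$ define
\[
v=v(\theta)=\bn\cos\theta+\bt\sin\theta,\qquad
\tau=\tau(\theta)=\inf\{u>0:\ z+uv\notin\calD_\eps\}.
\]
Note that $\tau>0$ if $\cos\theta>0$, and $\tau=0$ if $\cos\theta<0$. Let $\Delta=\Delta(\theta)$ be the increment of the polar angle along the segment from $z$ to $z+\tau v$. The symbol $\E_z$ will denote expectation with $\theta=\Theta$.

\begin{lemma}\label{geometry}
There is a number $H=h_\eps(\alpha)+O(\eps^2)$, depending only on $z$ and $\eps$, with the following property. For $\theta\in\R$ and $0<u\le5\sqrt\eps$, the point $z+uv$ belongs to $\calD_\eps$ if and only if
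\begin{equation}\label{inside}
e_1<\cos(\theta+\gamma)+\frac{\sigma u}2<\frac Hu+e_2,
\end{equation}
where $e_1,e_2$ depend on $(z,\eps,\theta,u)$ and satisfy $|e_1|\le K\eps$ and $|e_2|\le K\eps^{3/2}$ for a constant $K$. If $z+uv\in\partial\calD_\eps$, then one of the two inequalities becomes an equality. Moreover,
\begin{equation}\label{angle}
\Delta=\tau\sin\theta+O(\eps\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=1-f_\eps$ if $\sigma=1$ and $\rho=1+g_\eps$ if $\sigma=-1$. For $1/2<|q|<2$ put
\[
U(q)=\frac\sigma2\left(|q|^2-\rho(\arg q)^2\right),\qquad
G(q)=\frac12\left((1+g_\eps)^2-(1-f_\eps)^2\right)(\arg q).
\]
For either value of $\sigma$ we have $\calD_\eps=\{0<U<G\}$, and the two walls are $\{U=0\}$ and $\{U=G\}$. By $\mathbf{H1}$--$\mathbf{H4}$, the first and second partial derivatives of $\rho(\arg q)^2$ and of $G(q)$ are $O(\eps)$.

In particular $\nabla U(z)=\sigma z+O(\eps)$. This gradient equals $\kappa\bn$ for some $\kappa>0$, so
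\[
\kappa=1+O(\eps),\qquad \bt=iz+O(\eps).
\]
As a function of the polar angle, $G=h_\eps\cdot(1+(g_\eps-f_\eps)/2)$. Hence $G(z)=h_\eps(\alpha)+O(\eps^2)$ and $\nabla G(z)=\gamma\bt+O(\eps^2)$. Since $U(z)=0$, Taylor's formula gives
\begin{align*}
U(z+uv)&=\kappa u\cos\theta+\sigma u^2/2+O(\eps u^2),\\
G(z+uv)&=G(z)+\gamma u\sin\theta+O(\eps^2u+\eps u^2).
\end{align*}
Set $H=G(z)/\kappa$ and divide by $\kappa u$. For $0<u\le5\sqrt\eps$ we obtain
\begin{align*}
\frac{U(z+uv)}{\kappa u}&=\cos\theta+\frac{\sigma u}2+O(\eps^{3/2}),\\
\frac{(G-U)(z+uv)}{\kappa u}&=\frac Hu-(\cos\theta-\gamma\sin\theta)-\frac{\sigma u}2+O(\eps^{3/2}).
\end{align*}
The assertions about \eqref{inside} follow, because $\cos\theta=\cos(\theta+\gamma)+O(\eps)$ and $\cos\theta-\gamma\sin\theta=\cos(\theta+\gamma)+O(\eps^2)$.

Finally, for $0\le u\le\tau$,
\[
\frac d{du}\arg(z+uv)=\frac{\langle iz,v\rangle}{|z+uv|^2}=\sin\theta+O(\eps),
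\]
and integration gives \eqref{angle}.
\end{proof}

\begin{lemma}\label{size}
For $|\theta|<\pi/2$ we have $\tau\cos\theta=O(\eps)$. Furthermore,
\begin{gather}
\int_{-\pi/2}^{\pi/2}\tau\,d\theta=HL+O(\eps),\label{int}\\
\E_z\tau=\frac\pi2H+O(\eps^{3/2}L),\qquad \E_z\Delta^2=\frac12H^2L+O(\eps^2).\label{moments}
\end{gather}
\end{lemma}

\begin{proof}
Let $w=\cos\theta+\sqrt\eps$. At $u=\tau$, the middle term of \eqref{inside} is $w+O(\sqrt\eps)$, and one of the inequalities is an equality. So
\[
\text{either}\quad w=O(\sqrt\eps)\quad\text{or}\quad H/\tau=w+O(\sqrt\eps).
\]
Since $\tau\le5\sqrt\eps$ and $H=O(\eps)$, both cases give $\tau w=O(\eps)$, which proves the first claim. The difference $\tau w-H$ is $O(\eps)$ in the first case and $O(\tau\sqrt\eps)$ in the second, so in each case it is $O(\eps^{3/2}/w)$. Thus
\begin{equation}\label{pointwise}
\tau=\frac Hw+O\left(\frac{\eps^{3/2}}{w^2}\right),\qquad
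\tau\cos\theta=\tau w-\tau\sqrt\eps=H+O\left(\frac{\eps^{3/2}}w\right).
\end{equation}
For $\phi=\pi/2-|\theta|$ we have $w=\sin\phi+\sqrt\eps$, and so $1/w=1/(\phi+\sqrt\eps)+O(1)$. It follows that
\[
\int_{-\pi/2}^{\pi/2}\frac{d\theta}w=L+O(1),\qquad
\int_{-\pi/2}^{\pi/2}\frac{d\theta}{w^2}=O(\eps^{-1/2}).
\]
Integrating the two formulas in \eqref{pointwise} now yields \eqref{int} and the estimate for $\E_z\tau$.

By \eqref{angle}, $\Delta^2=\tau^2-(\tau\cos\theta)^2+O(\eps\tau^2)=\tau^2+O(\eps^2)$. Multiplying the two formulas in \eqref{pointwise} gives $\tau^2\cos\theta=H^2/w+O(\eps^{5/2}/w^2)$. Hence $\E_z\tau^2=\frac12H^2L+O(\eps^2)$, and the proof is complete.
\end{proof}

The next lemma contains the cancellation between flights in opposite directions.

\begin{lemma}\label{drift}
We have $\E_z\Delta=\frac12\gamma HL+O(\eps^2)$.
\end{lemma}

\begin{proof}
Since $\gamma=O(\eps)$ and $\E_z\tau=O(\eps)$, it follows from \eqref{angle} that
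\[
\E_z\Delta=\frac12\int_{-\pi/2}^{\pi/2}\tau(\theta)\sin(\theta+\gamma)\cos\theta\,d\theta+O(\eps^2).
\]
We may integrate over a full period instead, because $\tau$ vanishes when $\cos\theta<0$. Substituting $\psi=\theta+\gamma$ and $\cos\theta=\sin\gamma\sin\psi+\cos\gamma\cos\psi$, we get
\[
\E_z\Delta=\frac{\sin\gamma}2\,I+\frac{\cos\gamma}2\,J+O(\eps^2),
\]
where
\[
I=\int_{-\pi}^{\pi}\tau(\psi-\gamma)\sin^2\psi\,d\psi,\qquad
J=\int_{-\pi}^{\pi}\tau(\psi-\gamma)\sin\psi\cos\psi\,d\psi.
\]
Lemma \ref{size} shows that $\tau\cos\psi=O(\eps)$, and so $I=HL+O(\eps)$ by \eqref{int}. It remains to prove that $J=O(\eps^2)$.

For $c\in(-1,1)$, let $\tau_\pm(c)=\tau(\pm\arccos c-\gamma)$ be the flight times in the two directions with $\cos\psi=c$. Then $J=\int_{-1}^1(\tau_+(c)-\tau_-(c))\,c\,dc$. Both times lie in $[0,5\sqrt\eps]$, so
\begin{equation}\label{layer}
|J|\le\int_0^{5\sqrt\eps}\int_{-1}^1
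\left|\bone_{\{\tau_+(c)>t\}}-\bone_{\{\tau_-(c)>t\}}\right|\,|c|\,dc\,dt.
\end{equation}
Fix $t\in(0,5\sqrt\eps)$ and put
\[
c_1=\sup_{0<u\le t}\left(-\frac{\sigma u}2\right)\in\{0,t/2\},\qquad
c_2=\inf_{0<u\le t}\left(\frac Hu-\frac{\sigma u}2\right).
\]
A flight lasts longer than $t$ if and only if \eqref{inside} holds for all $u\in(0,t]$. Therefore both $\tau_+(c)$ and $\tau_-(c)$ exceed $t$ if
\[
c_1+K\eps<c<c_2-K\eps^{3/2},
\]
and neither of them does if $c<c_1-K\eps$ or $c>c_2+K\eps^{3/2}$. So the two indicators in \eqref{layer} can differ only when
\[
|c-c_1|\le K\eps\qquad\text{or}\qquad|c-c_2|\le K\eps^{3/2}.
\]
We have $|c|=O(\sqrt\eps)$ in the first range and $|c|\le1$ in the second. Hence the inner integral in \eqref{layer} is $O(\eps^{3/2})$, and $J=O(\eps^2)$.
\end{proof}

We will pass to the limit with the following special case of \cite[Ch.~7, Theorem~4.1]{EK}.

\begin{theorem}\label{criterion}
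Let $a\ge0$ and $b$ be continuous functions on $\R$ such that the martingale problem for $\frac12a(x)\frac{d^2}{dx^2}+b(x)\frac d{dx}$ is well posed. For each $\eps$, let $Y^\eps,B^\eps,A^\eps$ be real c\`adl\`ag processes adapted to a common filtration, with $A^\eps$ non-decreasing. Assume that
\begin{enumerate}
\item[(i)] $Y^\eps-B^\eps$ and $(Y^\eps-B^\eps)^2-A^\eps$ are martingales;
\item[(ii)] the jumps of $Y^\eps,B^\eps,A^\eps$ are bounded by a constant that tends to $0$ with $\eps$;
\item[(iii)] $B^\eps_t-\int_0^tb(Y^\eps_s)\,ds$ and $A^\eps_t-\int_0^ta(Y^\eps_s)\,ds$ tend to $0$ in probability, uniformly on bounded time intervals;
\item[(iv)] $Y^\eps_0$ converges in law to $X_0$.
\end{enumerate}
Then $Y^\eps$ converges in law, in the Skorokhod topology, to the solution of the martingale problem started from $X_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda=\eps L/\pi$, so that the process in the theorem is $\beta^\eps(t/\lambda)$. For $z\in\partial\calD_\eps$ define
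\[
b_\eps(z)=\frac{\E_z\Delta}{\lambda\E_z\tau},\qquad
a_\eps(z)=\frac{\E_z\left[(\Delta-\lambda\tau b_\eps(z))^2\right]}{\lambda\E_z\tau}.
\]
By $\mathbf{H2}$ and $\mathbf{H3}$, $H/\eps=h(\alpha)+o(1)$ and $\gamma/\eps=h'(\alpha)+o(1)$. So \eqref{moments} and Lemma \ref{drift} show that $\lambda\E_z\tau$, $\E_z\Delta$ and $\E_z\Delta^2$, divided by $\eps^2L/2$, equal $h(\alpha)$, $h(\alpha)h'(\alpha)$ and $h(\alpha)^2$, respectively, up to $o(1)$. In particular $b_\eps$ is bounded, and then \eqref{crude} gives $(\Delta-\lambda\tau b_\eps(z))^2=\Delta^2+O(\lambda\tau\sqrt\eps)$. We conclude that, uniformly in $z$,
\begin{equation}\label{coeff}
b_\eps(z)=h'(\arg z)+o(1),\qquad a_\eps(z)=h(\arg z)+o(1).
\end{equation}

Let $T_1<T_2<\cdots$ be the reflection times in $(0,\infty)$. Write $z_k=Q^\eps(T_k)$ and $\tau_k=T_{k+1}-T_k$, and let $\calF_n$ be generated by $\beta^\eps(0)$ and the path of the ray up to time $T_n$. For $n\ge1$ put
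\[
B(n)=\sum_{k=1}^{n-1}\lambda\tau_kb_\eps(z_k),\qquad
A(n)=\sum_{k=1}^{n-1}\lambda\tau_ka_\eps(z_k),\qquad
M(n)=\beta^\eps(T_n)-B(n).
\]
Given $\calF_n$, the pair $(\tau_n,\beta^\eps(T_{n+1})-\beta^\eps(T_n))$ is distributed as $(\tau,\Delta)$ for a flight from $z_n$. Hence, by the definitions of $b_\eps$ and $a_\eps$, both $M(n)$ and $M(n)^2-A(n)$ are $(\calF_n)$-martingales.

Consider the stopping times $\nu(t)=\min\{n\ge1:\lambda T_n>t\}$. By \eqref{crude},
\begin{equation}\label{overshoot}
T_n\le t/\lambda+5\sqrt\eps\qquad\text{for all }n\le\nu(t).
\end{equation}
Since $\E_z\tau\ge\eps$ by \eqref{moments}, we have $\eps\,\E[(\nu(t)\wedge n)-1]\le\E T_{\nu(t)\wedge n}\le t/\lambda+5\sqrt\eps$ for every $n$. Thus $\nu(t)$ is finite a.s. We will apply Theorem \ref{criterion} with $b=h'$, $a=h$, the filtration $(\calF_{\nu(t)})$, and
\[
Y^\eps_t=\beta^\eps(T_{\nu(t)}),\qquad B^\eps_t=B(\nu(t)),\qquad A^\eps_t=A(\nu(t)).
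\]
By \eqref{crude} and \eqref{overshoot},
\begin{equation}\label{close}
\sup_{t\ge0}\left|Y^\eps_t-\beta^\eps(t/\lambda)\right|\le10\sqrt\eps,
\end{equation}
which gives (iv).

For fixed $\eps$ and $t$, the estimates \eqref{crude}, \eqref{coeff} and \eqref{overshoot} show that the two martingales stopped at $\nu(t)$ are bounded. So (i) follows by optional stopping. A jump of $Y^\eps$, $B^\eps$ or $A^\eps$ corresponds to a single flight and is therefore $O(\sqrt\eps)$, which gives (ii).

For $s\in[\lambda T_k,\lambda T_{k+1})$ we have $Y^\eps_s=\beta^\eps(T_k)+O(\sqrt\eps)$, so $b_\eps(z_k)=h'(Y^\eps_s)+o(1)$ by \eqref{coeff}. This interval has length $\lambda\tau_k$. Summing over $k<\nu(t)$ and using $T_1\le5\sqrt\eps$ and \eqref{overshoot}, we obtain
\[
B^\eps_t=\int_{\lambda T_1}^{\lambda T_{\nu(t)}}\left(h'(Y^\eps_s)+o(1)\right)ds
=\int_0^th'(Y^\eps_s)\,ds+(1+t)\,o(1),
\]
with a deterministic bound on $o(1)$. The same computation applies to $A^\eps$ and $h$, so (iii) holds.

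Hence $Y^\eps$ converges in law to the solution of \eqref{sde}. By \eqref{close}, so does the process $\{\beta^\eps(t/\lambda),\ t\ge0\}$.
\end{proof}

\end{document}
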